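# When does the intersection matrix detect a canonical basis?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A canonical basis of Feynman integrals has a constant intersection matrix, and Duhr et al. have asked whether the converse holds. We show that it does not. Apart from trivial cases, every self-dual family with a canonical basis also has ε-factorized bases with the same intersection matrix whose one-forms are dependent modulo total derivatives. We then study the filtered bases produced by current algorithms, under a hypothesis on the equation at ε = 0. Among these, the basis with independent forms is unique up to constant rotations and Galois conjugation, and it can be recognized by counting the linearly independent entries of its differential equation. We obtain a linear-algebra criterion for the families in which the converse is true. We also replace the known upper bound on the number of new transcendental functions by an exact formula.

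## 1 Introduction

Dimensionally regulated Feynman integrals are periods of twisted cohomology groups [2]. A vector $I=(I_1,\dots,I_n)^T$ of master integrals obeys a system $\mathrm dI=\Omega(x,\varepsilon)I$, which one tries to rotate, by $J=UI$, into the form [3]

$$\mathrm dJ=\varepsilon A(x)J. \tag{1}$$

Beyond polylogarithms the rotation contains periods and further transcendental functions, the *ε-functions*, and eq. (1) no longer singles out a basis. In refs. [1, 4] a basis is called canonical if

1. it is ε-factorized,
2. the entries of $A$ locally have at most simple poles,
3. linearly independent entries of $A$ remain independent modulo total derivatives.

We call a basis *independent* if it satisfies conditions 1 and 3. Condition 3 makes the iterated integrals in the solution linearly independent [5, 6], but it is hard to verify.

Duhr, Porkert, Semper and Stawinski proved that an independent basis has a constant intersection matrix [5]. The resulting relations bound the number of new ε-functions [7, 8]. The review [1] leaves two questions open: whether constancy implies independence, and whether the bound is optimal in general. Bree et al. have since shown how to impose constancy through the integration constants of the rotation [9]. The expectation that constancy leads to independent iterated integrals is recorded in ref. [10].

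In this paper we prove the following.

* **The converse is false.** Section 3 gives an explicit counterexample of the shape produced by the algorithms of refs. [11, 12]. Theorem 2 gives counterexamples of a more general shape in every non-trivial self-dual family with a canonical basis.
* **Another test is conclusive.** A basis of the algorithmic shape is independent exactly when $A$ has the smallest possible number of linearly independent entries. All such bases agree up to constant rotations and Galois conjugation (Theorem 3).
* **Both questions reduce to linear algebra.** Corollary 4 determines the families in which the converse holds for bases of this shape. Theorem 6 gives the exact number of new ε-functions.

The last two items assume that one independent basis of this shape exists. They also assume hypothesis (H) of Section 4, which holds for every variation of Hodge structure with irreducible connected monodromy group.

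Uniqueness in the rational dlog case is due to Meyer [13]. Condition 3 is a version of the Kolchin–Kovacic reduced form, whose relation to constant invariants was found in ref. [14]. The pro-nilpotent Lie algebra of a canonical equation and its monodromy are discussed in refs. [5, 15]. Our main tools are classical: Birkhoff factorization [16], used much as in the theory of semi-infinite variations of Hodge structure [17], and Tanaka prolongation [18].

## 2 Filtered bases and the intersection matrix

Let $\mathcal F=\mathbb C(x)$, with $x=(x_1,\dots,x_r)$, and fix a regular point $x_0$. Fix rational numbers $\lambda_1\ge\dots\ge\lambda_n$ with sum zero, and put $\lambda=\mathrm{diag}(\lambda_i)$. To the monomial $\varepsilon^kE_{ij}$ we assign

$$\text{degree } k,\qquad \text{weight } \lambda_i-\lambda_j,\qquad \text{level } k-(\lambda_i-\lambda_j).$$

Let $\mathfrak B$ be the algebra of matrix Laurent series whose monomials all have level $\ge0$. We use the following notation, also for matrices whose coefficients are functions or forms.

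* Subscripts such as $k$, $>0$ and $\le0$ refer to the degree. For a matrix they denote a projection, and for a subspace an intersection.
* A bar denotes the level-zero part. This is an algebra homomorphism on $\mathfrak B$.
* $Q$ is the group of invertible elements of the finite-dimensional algebra $\mathfrak B_{\le0}$.
* $\mathfrak B_-\subset\mathfrak B_{\le0}$ is the span of the monomials of negative weight. It contains $\mathfrak B_{<0}$, and all monomials of $\mathfrak B_{\le0}$ of positive level.

We assume that $\Omega$ is a Laurent polynomial in ε that lies in $\mathfrak B$. This is the case for the filtration-compatible equations of ref. [12], and for the starting bases of ref. [11] after their rescaling by powers of ε. With this rescaling undone, $\bar\Omega$ is the equation at $\varepsilon=0$. The dlog case is $\lambda=0$.

From now on a *basis* is a vector $J=UI$ satisfying eq. (1), where $U^{\pm1}$ are polynomials in $1/\varepsilon$ with coefficients holomorphic at $x_0$. It is *filtered* if $U\in Q$. The algorithms of refs. [11, 12] produce filtered bases, for any choice of periods and integration constants.

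The coefficients of $U$ generate a field $\mathcal K$ over $\mathcal F$. It is closed under differentiation, because $\varepsilon A=(U\Omega U^{-1})_{>0}$ and $\mathrm dU=\varepsilon AU-U\Omega$. Write

$$A=\sum_iA_i\,\omega_i,\qquad \mathfrak a=\mathrm{span}_{\mathbb C}\{A_i\},$$

where the *letters* $\omega_i$ form a basis of the span of the entries of $A$. The number of letters is $\dim\mathfrak a$. Independence means that no non-trivial constant combination of letters equals $\mathrm df$ with $f\in\mathcal K$.

For a self-dual family, such as a maximal cut, the intersection matrix $C_I$ is rational in $x$ and ε. In the basis $J$ it becomes $C=U(\varepsilon)C_IU(-\varepsilon)^T$, and it obeys $\mathrm dC=\varepsilon(AC-CA^T)$. As in ref. [1], we call it *constant* if $C=f(\varepsilon)\Delta$ with an invertible numerical matrix $\Delta=\pm\Delta^T$. In that case $A_i\Delta=\Delta A_i^T$.

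Fix a filtered basis $J$, and let $P=1+O(\varepsilon)$ be the path-ordered exponential with $\mathrm dP=\varepsilon AP$ and $P(x_0)=1$. We mark the data of a second basis $J'=TJ$ by primes and put $g=T(x_0)$. Then

$$TP=P'g. \tag{2}$$

A constant rotation of $J'$ achieves $g|_{\varepsilon=\infty}=1$, in which case we call $g$ *normalized*. We will often use the following trivial fact:

$$\text{a polynomial in }1/\varepsilon\text{ of the form }1+O(\varepsilon)\text{ equals }1. \tag{3}$$

**Lemma 1.** *Every $g\in GL_n(\mathbb C[1/\varepsilon])$ arises from exactly one basis $J'$, and $J'$ is filtered if and only if $g\in Q$. Suppose that $C=f\Delta$ and that $g$ is normalized. Then $C'$ is constant if and only if*

$$g(\varepsilon)\Delta g(-\varepsilon)^T=\Delta, \tag{4}$$

*and in that case $C'=C$.*

*Proof.* Uniqueness follows from eqs. (2) and (3).

The loop $\Phi=gPg^{-1}$ on $|\varepsilon|=1$ is close to the identity for $x$ near $x_0$. By Birkhoff's theorem [16, Ch. 8] it factors as $\Phi_-\Phi_+$, holomorphically in $x$. Here $\Phi_-$ is holomorphic and invertible outside the circle, including at infinity, while $\Phi_+$ is so inside, with $\Phi_+(0)=1$. Since $\Phi_-=\Phi\Phi_+^{-1}$, the matrices $\Phi_-^{\pm1}$ are polynomials in $1/\varepsilon$.

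Put $T=\Phi_-^{-1}g$ and $P'=\Phi_+$. In the identity $\mathrm dP'P'^{-1}=\mathrm dT\,T^{-1}+\varepsilon TAT^{-1}$, the left side is $O(\varepsilon)$ and the right side has degree at most one. Hence $TJ$ satisfies eq. (1).

If $J'$ is filtered, then $g\in Q$. Conversely, if $g\in Q$, the linear map $X\mapsto(X\Phi)_{\le0}$ of $\mathfrak B_{\le0}$ is the identity at $x_0$. Near $x_0$ there is therefore an $X\in\mathfrak B_{\le0}$ with $X\Phi=1+O(\varepsilon)$. By eq. (3), $X=\Phi_-^{-1}$, so $T\in Q$.

Finally, $C'/f=T(\varepsilon)\Delta T(-\varepsilon)^T$ and its inverse are polynomials in $1/\varepsilon$. If $C'$ is constant, this matrix must be numerical, and its value at $x_0$ and $\varepsilon=\infty$ is $\Delta$. This gives eq. (4). Conversely, eq. (4) and the differential equation for $C'$ give $C'/f=P'(\varepsilon)\Delta P'(-\varepsilon)^T=\Delta+O(\varepsilon)$, so $C'/f=\Delta$. ∎

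## 3 Misleading the intersection matrix

We start from the Legendre family of ref. [1]. It has a filtered canonical basis $(j_1,j_2)$, with $\lambda=(\frac12,-\frac12)$ and $\Delta=E_{12}+E_{21}$, whose matrix is

$$\begin{pmatrix}a&b\\c&a\end{pmatrix},\qquad a=\frac{(2x-1)\,\mathrm dx}{x(x-1)},\quad b=\frac{-4\pi i\,\mathrm dx}{x(x-1)\varpi^2},\quad c=-\frac{(x^2-x+1)\varpi^2\,\mathrm dx}{4\pi i\,x(x-1)}.$$

Here $\varpi$ is a period, and $b$ is a constant multiple of $\mathrm d\tau$, where τ is the period ratio.

Our running example is the symmetric square $J=(j_1^2,\sqrt2\,j_1j_2,j_2^2)^T$. It models the maximal cut of a product of two identical elliptic graphs. This basis is filtered and independent, with $\lambda=(1,0,-1)$ and

$$A=\alpha\,1+\beta R+\chi R^T,\qquad R=E_{12}+E_{23},\qquad\Delta=E_{13}+E_{22}+E_{31},$$

where $(\alpha,\beta,\chi)=(2a,\sqrt2\,b,\sqrt2\,c)$.

For a constant $\kappa\ne0$, put $N=E_{32}-E_{21}$, $u=\kappa\int_{x_0}^x\beta$ and

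$$T=e^{-uN}\Big(1+\frac\kappa\varepsilon E_{31}\Big).$$

The right-hand factor turns $\varepsilon A$ into $\varepsilon A+\kappa\beta N$, and the left-hand factor removes the extra term. So $J'=TJ$ is a filtered basis, with

$$A'=e^{-uN}Ae^{uN}=\begin{pmatrix}\alpha-u\beta&\beta&0\\ \chi-\frac32u^2\beta&\alpha+2u\beta&\beta\\ u^3\beta-2u\chi&\chi-\frac32u^2\beta&\alpha-u\beta\end{pmatrix}. \tag{5}$$

We have $N\Delta+\Delta N^T=0$, $E_{31}\Delta=\Delta E_{13}$ and $E_{31}\Delta E_{13}=0$. Both factors of $T$ therefore preserve the intersection matrix, and $C'=C$ is constant. Nevertheless,

$$A'_{12}=\frac{\mathrm du}{\kappa},\qquad u=\frac{A'_{22}-A'_{11}}{3A'_{12}}.$$

Thus $A'_{12}$ is a total derivative in every field that contains the entries of $A'$, and **$J'$ is not independent**.

The bases $J$ and $J'$ use the same periods and differ only in one integration constant. Since $u$ is linear in τ, no new singular points appear, and the poles at $x=0,1,\infty$ are simple up to logarithms. This is the sense in which ref. [1] attributes simple poles to both of its Legendre bases. We return to the logarithms in Proposition 5.

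## 4 The Galois algebra of the ε-expansion

The matrix $\Psi=U^{-1}P\in\mathfrak B$ solves $\mathrm d\Psi=\Omega\Psi$. Its coefficients up to a given level satisfy a finite integrable linear system over $\mathcal F$, so they generate a Picard–Vessiot extension [19]. Let $\mathcal E$ be the union of these fields.

The Galois group $G\subset\mathfrak B^\times$ of $\mathcal E/\mathcal F$ acts by $\Psi\mapsto\Psi\gamma$. Its Lie algebra $\mathfrak g\subset\mathfrak B$ is ε-adically closed and acts by derivations with $\delta_X\Psi=\Psi X$. We use the Galois correspondence level by level. We also use that the derivations of a Picard–Vessiot extension over its base field are spanned by its Galois algebra. The image $\bar{\mathfrak g}$ is the Galois algebra of the equation at $\varepsilon=0$.

For another basis, eq. (2) gives $\Psi'=U'^{-1}P'=\Psi g^{-1}$. Accordingly we put $\mathfrak g'=g\,\mathfrak g\,g^{-1}$. Let $\mathfrak n'=\prod_{k\ge1}\mathfrak n'_k$ be the closed graded Lie algebra generated by $\mathfrak n'_1=\varepsilon\mathfrak a'$, and define $\mathfrak n$ in the same way.

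**Lemma 2.** *The following hold for every basis $J'$.*

*(a) The coefficients of $U'$ and $P'$ lie in $\mathcal E$. The derivation with $\delta\Psi'=\Psi'X$, $X\in\mathfrak g'$, satisfies*

$$\delta U'\,U'^{-1}=-(P'XP'^{-1})_{\le0},\qquad\delta P'\,P'^{-1}=(P'XP'^{-1})_{>0}. \tag{6}$$

*(b) $\operatorname{trdeg}_{\mathcal F}\mathcal K'=\dim\mathfrak g'/\mathfrak g'_{>0}$.*

*(c) $X_{>0}\in\mathfrak n'$ for all $X\in\mathfrak g'$.*

*(d) If $J'$ is independent, then $\mathfrak g'=\mathfrak n'\oplus\mathfrak g'_{\le0}$.*

*Proof.* (a) By eq. (3), $U'$ is the only polynomial in $1/\varepsilon$ with $U'\Psi'=1+O(\varepsilon)$. This is a linear system over $\mathcal E$ with a unique solution, which therefore lies in $\mathcal E$. Applying δ to $\Psi'=U'^{-1}P'$ gives $P'XP'^{-1}=\delta P'P'^{-1}-\delta U'U'^{-1}$. Separating degrees gives eq. (6).

(b) By eq. (6), δ annihilates $\mathcal K'$ exactly when $X\in\mathfrak g'_{>0}$.

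(c) The path-ordered exponential $P'$ lies in $\exp\mathfrak n'$. The derivation δ preserves the constant linear equations that express $\log P'\in\mathfrak n'$, so $\delta P'P'^{-1}\in\mathfrak n'$. Now evaluate eq. (6) at $x_0$, where $P'=1$.

(d) For $X=\varepsilon X^{(1)}+\dots\in\mathfrak g'_{>0}$, eq. (6) gives $\delta\int A'=X^{(1)}$. Suppose the matrices $X^{(1)}$ span a proper subspace of $\mathfrak a'$. Then some non-trivial combination of the $\int\omega'_i$ is annihilated by $\mathfrak g'_{>0}$. The Galois group over $\mathcal K'$ is pro-unipotent, hence connected, so this combination lies in $\mathcal K'$. This contradicts independence.

Thus the closed subalgebra $\mathfrak g'_{>0}\subset\mathfrak n'$ surjects onto the generators of $\mathfrak n'$, and it equals $\mathfrak n'$. The claim now follows from (c). ∎

**For the rest of the paper the filtered basis $J$ is assumed to be independent.** We write $\mathfrak q=\mathfrak g_{\le0}$, so that $\mathfrak g=\mathfrak n\oplus\mathfrak q$.

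**Lemma 3.** *If $g$ is normalized, then $\mathfrak a\subset\mathfrak a'$. If moreover $J'$ is independent, then $\mathfrak a'=\mathfrak a$ and $g^{-1}\mathfrak n g\subset\mathfrak g$.*

*Proof.* For $Y\in\varepsilon\mathfrak a\subset\mathfrak g$, the element $gYg^{-1}\in\mathfrak g'$ has positive part $Y$. By Lemma 2(c), $Y\in\varepsilon\mathfrak a'$. If $J'$ is independent, we may exchange the roles of the two bases. Then $\mathfrak n=\mathfrak n'\subset g\mathfrak gg^{-1}$. ∎

To determine $\mathfrak q$ we need a hypothesis on the equation at $\varepsilon=0$.

> **(H)** The commutator algebra $[\bar{\mathfrak g},\bar{\mathfrak g}]$ contains an element $h=\lambda+(\text{terms of negative weight})$.

This is trivial for $\lambda=0$, and it holds in both examples of Section 3, where $\bar{\mathfrak g}\cong\mathfrak{sl}_2$.

More generally, let the equation at $\varepsilon=0$ be the Gauss–Manin system of a polarized rational variation of Hodge structure whose connected monodromy group acts irreducibly. Let $I$ be adapted to the Hodge filtration, with $\lambda_i$ the Hodge degrees minus their mean. The singularities are regular, so $\bar{\mathfrak g}$ is the Lie algebra of the algebraic monodromy group. It is semisimple [20] and is normalized by the Mumford–Tate group [21]. The traceless Hodge grading operator at $x_0$ therefore acts on $\bar{\mathfrak g}$ as an inner derivation, and by Schur's lemma it belongs to $\bar{\mathfrak g}$. It has the form required of $h$, so (H) holds.

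Define the *prolongation* $\mathfrak p=\mathfrak n\oplus\bigoplus_{k\le0}\mathfrak p_k$ by

$$\mathfrak p_k=\{Z\in\mathfrak B_k:\ (\operatorname{ad}\varepsilon\mathfrak a)^{1-k}Z\subset\varepsilon\mathfrak a\},\qquad k\le0. \tag{7}$$

It is computed from $\mathfrak a$ and λ by linear algebra. Taking homogeneous components shows that $\mathfrak p$ is the largest subspace of $\mathfrak n\oplus\mathfrak B_{\le0}$ that is stable under $\operatorname{ad}\mathfrak n$. In particular, $\mathfrak g\subset\mathfrak p$.

**Theorem 1.** *Assume (H). Then $\mathfrak p\cap\mathfrak B_-\subset\mathfrak g$. Consequently $\mathfrak g$ is graded by degree, and $\mathfrak g_k=\mathfrak p_k$ for all $k\neq0$.*

*Proof.* The space $\mathfrak p+[\mathfrak q,\mathfrak p]$ lies in $\mathfrak n\oplus\mathfrak B_{\le0}$, because $[\mathfrak q,\mathfrak n]\subset\mathfrak g$. It is stable under $\operatorname{ad}\mathfrak n$, by the Jacobi identity and $[\mathfrak n,\mathfrak q]\subset\mathfrak n\oplus\mathfrak q$. By maximality it equals $\mathfrak p$. Hence

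$$M=\mathfrak p/\mathfrak g\cong\mathfrak p_{\le0}/\mathfrak q$$

is a finite-dimensional $\mathfrak g$-module.

Lift $h$ to a sum of commutators $X\in\mathfrak g$. It has trace zero on $M$. Its part $X_{>0}\in\mathfrak n$ raises degrees, so it acts nilpotently on $\mathfrak p/\mathfrak n$ and on the quotient $M$. Therefore $X_{\le0}\in\mathfrak q$ also has trace zero on $M$.

Now $X_{\le0}\in\lambda+\mathfrak B_-$. Its eigenvalues on $\mathfrak B_{\le0}$ are thus the weights, which are all $\le0$. Its eigenvalues on the subquotient $M$ are non-positive and sum to zero, so they all vanish. On the invariant subspace $\mathfrak p\cap\mathfrak B_-$ its eigenvalues are strictly negative. That subspace must therefore map to zero in $M$.

For the last statement, the components of negative degree of any element of $\mathfrak q$ lie in $\mathfrak p\cap\mathfrak B_-$, and hence in $\mathfrak g$. ∎

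## 5 Recognizing the canonical basis

We first show that, without a restriction on the shape of the rotation, constancy of the intersection matrix is never sufficient. This does not use (H), and it includes dlog families.

**Theorem 2.** *Suppose that $C$ is constant and that $A$ is not a multiple of the identity. Then infinitely many bases, no two of them related by a constant rotation, have the intersection matrix $C$ and are not independent.*

*Proof.* The $A_i$ are self-adjoint for the bilinear form $v^T\Delta^{-1}w$. We claim that some isotropic vector $v$ fails to be an eigenvector of some $A_i$.

If Δ is antisymmetric or $n\ge3$, the isotropic cone is irreducible and spans $\mathbb C^n$. It can then lie in a union of eigenspaces only for a scalar matrix. If Δ is symmetric and $n=2$, the two isotropic lines are not orthogonal. A self-adjoint matrix preserving both has equal eigenvalues on them, and is again scalar. This proves the claim.

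Put $Z=vv^T\Delta^{-1}$, so that $Z^2=0$ and $[A_i,Z]\ne0$ for some $i$. Then $g=1+\varepsilon^{-k}Z$ satisfies eq. (4), for odd $k$ if Δ is symmetric and for even $k$ otherwise. Lemma 1 gives a basis with $C'=C$. The matrix

$$g^{-1}(\varepsilon A_i)g=\varepsilon A_i+\varepsilon^{1-k}[A_i,Z]-\varepsilon^{1-2k}ZA_iZ$$

has a pole of order at least $k-1$. Elements of $\mathfrak g\subset\mathfrak B$ have poles of order at most $\lambda_1-\lambda_n$. By Lemma 3, the basis is not independent once $k>\lambda_1-\lambda_n+1$. Different values of $k$ give different normalized $g$. ∎

We now turn to filtered bases.

**Theorem 3.** *Assume (H), and let $J'$ be filtered. Then $\dim\mathfrak a'\ge\dim\mathfrak a$ and $\operatorname{trdeg}_{\mathcal F}\mathcal K'\ge\operatorname{trdeg}_{\mathcal F}\mathcal K$. The following are equivalent:*

*(i) $J'$ is independent;*

*(ii) $J'$ has as many letters as $J$;*

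*(iii) $\operatorname{trdeg}_{\mathcal F}\mathcal K'=\operatorname{trdeg}_{\mathcal F}\mathcal K$;*

*(iv) $U'=S\,\sigma(U)$ for a numerical matrix $S$ and some $\sigma\in G$;*

*(v) after normalization, $g\in\exp\mathfrak g_{<0}$.*

*Proof.* We take $g$ normalized. The first inequality and (i)⇒(ii) are contained in Lemma 3. The subspace $g\mathfrak qg^{-1}\subset\mathfrak g'$ meets $\mathfrak g'_{>0}$ trivially. Lemma 2(b) therefore gives the second inequality, with equality exactly when

$$\mathfrak g'=\mathfrak g'_{>0}\oplus g\mathfrak qg^{-1}. \tag{8}$$

(v)⇒(iv). There is a $\sigma\in G$ with $\sigma(\Psi)=\Psi g^{-1}=\Psi'$. Then $U'\sigma(U)^{-1}=P'\sigma(P)^{-1}$, which equals 1 by eq. (3).

(iv)⇒(i), (iii). The automorphism σ commutes with $\mathrm d$, fixes $\mathcal F$ and maps $\mathcal K$ onto $\mathcal K'$. Moreover $A'=S\sigma(A)S^{-1}$.

(ii)⇒(v). Lemma 3 gives $\mathfrak a'=\mathfrak a$, so $\mathfrak n'=\mathfrak n$. Let $\Gamma\subset Q$ be the smallest algebraic subgroup containing $T(x)$ for all $x$ near $x_0$. Let $\mathfrak h$ be its Lie algebra, and put $\mathfrak l=\mathfrak n\oplus\mathfrak h$.

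For $Y\in\mathfrak n$ the derivation $\delta_Y$ annihilates $U$, so $\delta_YU'\,U'^{-1}=\delta_YT\,T^{-1}$. Apply eq. (6) to $X=gYg^{-1}$ and use eq. (2). This gives

$$T\,(PYP^{-1})\,T^{-1}=\delta_YP'\,P'^{-1}-\delta_YT\,T^{-1}.$$

The first term on the right lies in $\mathfrak n$. The second lies in $\mathfrak h$, because $T$ satisfies the polynomial equations of Γ.

Conjugation by $P(x)$ is a bijection of $\mathfrak n$. Hence conjugation by $T(x)$ maps $\mathfrak n$ into $\mathfrak l$, and it also preserves $\mathfrak h$. The elements of $Q$ that map $\mathfrak l$ into itself form a Zariski-closed submonoid, hence a subgroup, and this subgroup contains Γ. Differentiating gives $[\mathfrak h,\mathfrak l]\subset\mathfrak l$.

So $\mathfrak l$ is stable under $\operatorname{ad}\mathfrak n$, and $\mathfrak l\subset\mathfrak p$. Since $g\in\Gamma$ is unipotent, $\log g\in\mathfrak h\cap\mathfrak B_{<0}$. By Theorem 1, $\log g\in\mathfrak g_{<0}$.

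(iii)⇒(v). Suppose that $g\notin\exp\mathfrak g_{<0}$. Multiplying $g$ on the right by elements of this group changes neither $\mathfrak g'$ nor $g\mathfrak qg^{-1}$. Removing leading terms one at a time, we may assume

$$g=1+Z+(\text{lower degree}),\qquad Z\in\mathfrak B_{-k}\setminus\mathfrak g,\quad k\ge1.$$

For $Y\in\varepsilon\mathfrak a$, eq. (8) shows that

$$(gYg^{-1})_{\le0}=[Z,Y]+(\text{lower degree})$$

lies in $g\mathfrak qg^{-1}$. Conjugation by $g$ does not change terms of top degree, and $\mathfrak q$ is graded. Hence $[Z,Y]\in\mathfrak g\subset\mathfrak p$ for all such $Y$, which means $Z\in\mathfrak p_{-k}$. Theorem 1 gives $Z\in\mathfrak g$, a contradiction. ∎

Condition (ii) involves neither total derivatives nor transcendence. It asks only that the integration constants minimize the number of linearly independent entries of $A'$. In eq. (5) this number has risen from three to five.

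Hypothesis (H) cannot be dropped. Take $\lambda=(\frac12,-\frac12)$, $U=1$ and $A=bE_{12}+cE_{21}$, now with $b=\mathrm d\log x$ and $c=\mathrm d\log(1-x)$. For $m=\log x$, the Darboux transformation

$$J'=\big(J_1/m,\ mJ_2-J_1/\varepsilon\big)^T$$

is filtered, with $A'=m^{-2}bE_{12}+m^2cE_{21}$. It again has two letters, but $m^{-2}b=-\mathrm d(1/m)$.

We can now say exactly when the converse asked for in ref. [1] holds.

**Corollary 4.** *Assume (H) and $C=f\Delta$. Every filtered basis with constant intersection matrix is independent if and only if*

$$[A_i,[A_j,Z]]\in\mathfrak a\qquad\text{for all }i,j \tag{9}$$

*holds for every numerical matrix $Z$ such that $Z\Delta=\Delta Z^T$ and $Z_{pq}=0$ whenever $\lambda_q-\lambda_p<1$. If eq. (9) fails, a generic filtered basis with constant intersection matrix is not independent.*

*Proof.* Consider the graded Lie algebra

$$\mathfrak u=\{X\in\mathfrak B:\ X(\varepsilon)\Delta+\Delta X(-\varepsilon)^T=0\}.$$

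The matrix $\Psi(\varepsilon)\Delta\Psi(-\varepsilon)^T=C_I/f$ has coefficients in $\mathcal F$, so $\mathfrak g\subset\mathfrak u$.

By Lemma 1, the filtered bases with constant intersection matrix are parametrized, up to constant rotations, by $\exp\mathfrak u_{<0}$. By Theorems 1 and 3, the independent ones correspond to the closed subgroup $\exp\mathfrak p_{<0}$. Equation (9) states that $\mathfrak u_{-1}\subset\mathfrak p_{-1}$. Since $[\varepsilon\mathfrak a,\mathfrak u_{-k}]\subset\mathfrak u_{1-k}$, this implies $\mathfrak u_{-k}\subset\mathfrak p_{-k}$ for all $k\ge1$ by induction. ∎

In particular, the converse holds for filtered bases if $\varepsilon\mathfrak a=\mathfrak u_1$. This means that the entries of $A$ obey no linear relations beyond self-duality and the zeros required by the filtration, as in the Legendre family. For its symmetric square, $Z=E_{31}$ gives

$$[R,[R,Z]]=\mathrm{diag}(1,-2,1)\notin\mathfrak a,$$

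which accounts for Section 3.

The logarithms in that example cannot be avoided. If they are forbidden at a point of maximal unipotent monodromy, as is customary for one-parameter Calabi–Yau families [4], independence is automatic.

**Proposition 5.** *Assume (H), that $\bar{\mathfrak g}$ acts irreducibly, and that $\lambda_i=\frac{n+1}2-i$. Let $J'$ be filtered. Suppose that $U'$ is single-valued along a loop whose monodromy at $\varepsilon=0$ is a single unipotent Jordan block. Then $J'$ is independent.*

*Proof.* By Theorem 1, $\mathfrak g$ contains the degree-zero part of the element $X$ used in its proof. This part is conjugate to λ by a numerical matrix in $Q$. After a constant rotation of $J$ we therefore have $\lambda\in\mathfrak g$. Then $\mathfrak g=\prod_\ell\mathfrak g^\ell$ is also graded by level, with $\mathfrak g^0=\bar{\mathfrak g}$ reductive. We write $\mathfrak B^\ell$ for the level-$\ell$ part of $\mathfrak B$.

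The monodromy along the loop is an element of $G$ that fixes $\mathcal K'$. Its logarithm $Y\in\mathfrak g$ thus satisfies $gYg^{-1}\in\mathfrak B_{>0}$. This property is preserved by the moves

$$(Y,g)\mapsto(\rho Y\rho^{-1},\,p\,g\rho^{-1}),\qquad\rho\in G,\quad p\in\mathfrak B_{\ge0}^\times.$$

We show that these moves lead to $g=1$.

Since λ has distinct eigenvalues, $\mathfrak g^0_{>0}$ is the nilradical of a Borel subalgebra of $\mathfrak g^0$. We can therefore make $\bar Y$ strictly upper triangular. Both $\bar Y$ and $\bar g\bar Y\bar g^{-1}$ are then upper-triangular regular nilpotent matrices. Hence $\bar g$ is upper triangular, and a choice of $p$ gives $\bar g=1$.

The degree-one part $e$ of $\bar Y$ is regular nilpotent, so $e$ and $2\lambda$ belong to an $\mathfrak{sl}_2$-triple in $\mathfrak B^0\cong\mathfrak{gl}_n$. Projecting its third member along a $\mathfrak g^0$-stable complement of $\mathfrak g^0$, we obtain such a triple inside $\mathfrak g^0$.

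Now let $g=1+Z+(\text{higher level})$, with $Z$ of level $\ell\ge1$. Using $p$, we may assume that $Z$ contains only negative degrees. The level-$\ell$ part of $gYg^{-1}$ has positive degree, and modulo $\mathfrak g^\ell$ it equals $[Z,\bar Y]$.

If the class of $Z$ in the $\mathfrak{sl}_2$-module $\mathfrak B^\ell/\mathfrak g^\ell$ were non-zero, its component of lowest degree would therefore be annihilated by $e$. This is impossible, because that component has negative weight. So $Z\in\mathfrak g^\ell$, and $\rho=e^Z$ removes it. Monomials of level at least $n-1$ have non-negative degree, so the process ends.

The original $g$ thus has the form $p\rho$. Let σ act by $\Psi\mapsto\Psi\rho^{-1}=\Psi'p$. Equation (3) gives $\sigma(U)=p(0)^{-1}U'$, which is condition (iv) of Theorem 3. ∎

## 6 Counting the ε-functions

Let $\mathcal F_{\rm ss}$ be the differential field generated over $\mathcal F$ by the coefficients of $\bar U$, that is, by the periods and their derivatives that enter the rotation. The ε-functions are the entries of the degree-zero part $U_0$ below its diagonal blocks.

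The splitting into orthogonal and symmetric parts in refs. [1, 8] bounds the number of new functions among them by

$$\dim\{Z\text{ strictly block lower triangular}:\ Z\Delta+\Delta Z^T=0\}. \tag{10}$$

The exact number depends only on λ and the span of the $A_i$.

**Theorem 6.** *Assume (H). Then*

$$\operatorname{trdeg}_{\mathcal F_{\rm ss}}\mathcal F_{\rm ss}(U_0)=\dim\mathfrak z,\qquad\mathfrak z=\{Z\text{ strictly block lower triangular}:\ [Z,\mathfrak a]\subset\mathfrak a\}.$$

*If $C=f\Delta$, then $\mathfrak z$ is contained in the space in eq. (10). The bound is attained if and only if every matrix in that space normalizes $\mathfrak a$.*

*Proof.* The level-zero part of eq. (6) shows that $\delta_X$ annihilates $\mathcal F_{\rm ss}$ exactly when $\bar X_{\le0}=0$. The Galois algebra over $\mathcal F_{\rm ss}$ is therefore $\mathfrak m=\mathfrak n\oplus\mathfrak q^+$, where $\mathfrak q^+$ consists of the elements of $\mathfrak q$ with vanishing level-zero part. By Theorem 1 this algebra is graded, and

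$$\mathfrak m_0=\mathfrak g_0\cap\mathfrak B_-=\mathfrak p_0\cap\mathfrak B_-=\mathfrak z.$$

By the Jacobian criterion, the transcendence degree is the dimension of the $\mathcal E$-span of the matrices $\delta_XU_0$ with $X\in\mathfrak m$. Equation (6) gives

$$\delta_XU_0=-(PXP^{-1})_0\,U_0.$$

Since $P\in\exp\mathfrak n$, conjugation by $P$ is an automorphism of $\mathfrak m$ with coefficients in $\mathcal E$. The span is thus $(\mathfrak z\otimes\mathcal E)\,U_0$, which has dimension $\dim\mathfrak z$.

The remaining statements follow from $\mathfrak z\subset\mathfrak g\subset\mathfrak u$. ∎

The bound is therefore optimal whenever $\varepsilon\mathfrak a=\mathfrak u_1$, but it is not optimal in general. In our running example the space in eq. (10) is spanned by $N$. Since $[N,R]=\mathrm{diag}(1,-2,1)\notin\mathfrak a$, the bound is one and the true number is zero.

## 7 Conclusions

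A constant intersection matrix is necessary for a basis to be canonical, but it is not sufficient. Under hypothesis (H), a canonical differential equation determines its own Galois algebra by prolongation, apart from block-diagonal numerical matrices. This gives uniqueness of the filtered canonical basis, a test by counting letters, the exact range of validity of the converse, and the exact number of new ε-functions.

We have assumed that one independent filtered basis exists, and we have classified independent bases only among the filtered ones. We make no claim about the poles of the bases in Theorem 2. Families that violate (H) require further work.
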